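# Screening and Anomalous Slowdown in the Phase Ordering of Fractal Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a planar fractal cluster of dimension $1<D<2$ cannot coarsen at the Lifshitz–Slyozov rate unless it breaks up massively. In the sharp-interface limit of the Cahn–Hilliard equation, let the perimeter decay as $t^{-\alpha}$, $\alpha\le1/3$, and the number of fragments as $t^{-\lambda}$. Then $\alpha\le\max\{21(D-1)/(31D+1),\,1-\lambda\}$. For an unbroken cluster with $D=1.71$ this gives $\alpha<0.277$. We also bound the length above which the mass distribution is frozen. Both results follow from a new inequality that expresses the screening of the chemical potential by a long interface.

PACS numbers: 61.43.Hv, 64.75.-g, 05.70.Fh

A two-phase system left to itself lowers its interfacial energy by coarsening. When the order parameter is locally conserved and moves by bulk diffusion, the interfacial area of a statistically uniform mixture is expected to fall like $t^{-1/3}$, the Lifshitz–Slyozov (LS) law [1]. Kohn and Otto proved that, in a time-averaged sense, it cannot fall faster [2], and their method extends to small volume fractions [3]. Much less is known when the initial state has long-range correlations.

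The best studied example is a fractal cluster (FC), such as a DLA aggregate. Irisawa *et al.* [4] observed a power law $t^{-\alpha}$ for its perimeter. Conti, Meerson and Sasorov [5] simulated the Cahn–Hilliard (CH) equation and found $\alpha\simeq0.2$. They also found that the large scales stay frozen, in conflict with the scaling hypothesis (SH). Lipshtat *et al.* [6] obtained $\alpha=0.21$–$0.22$ for both $D=1.5$ and $1.7$, and attributed the freezing to Laplacian screening. A Hele-Shaw experiment gave a similar exponent [7]. Longer simulations then led to the conclusion that the anomalous exponent is a transient on the way to $1/3$ [8]. The bounds of Refs. [2,3] do not involve $D$ and cannot decide this question.

Here we show that the anomaly must persist unless the FC fragments, and we bound it quantitatively. We first define the model, recall the prediction of the SH and state the results. Then we derive a screening inequality, using a recent theorem on conformal maps [9,10]. Finally we combine this inequality with the energy balance, following the strategy of Ref. [2], and compare the outcome with the measured exponents.

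Let the cluster occupy a bounded planar set $\Omega(t)$ of area $M$. Its boundary $\Gamma(t)$, of total length $A(t)$, consists of finitely many disjoint, smooth, simple closed curves. The sharp-interface limit of the CH equation is the two-sided Mullins–Sekerka flow [11]. The chemical potential $\mu$ is bounded, harmonic off $\Gamma$, and equal on $\Gamma$ to the curvature $\kappa$ (positive for a disk). The area $M$ is conserved, and for smooth compactly supported $\phi$ and $s<t$,

$$\int_{\Omega(0)}\phi-\int_{\Omega(t)}\phi=\int_0^t J[\phi]\,dt',\qquad A(t)+\int_s^tQ\,dt'\le A(s),\tag{1}$$

where $J[\phi]=\int\nabla\phi\cdot\nabla\mu$ and $Q=\int|\nabla\mu|^2$. We use only these properties, and need smoothness only at almost every time. Pinch-offs, mergers and extinctions are therefore allowed.

Lengths are measured in units of the initial lower cutoff of the FC, and $B(x,r)$ denotes a disk. We assume that for all $1\le\xi\le L$ the set $\Omega(0)$ can be covered by $N_\xi$ disks of radius $\xi$, where

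$$N_\xi\le C_0M\xi^{-D},\qquad \int_{\Omega(0)}|\Omega(0)\cap B(x,\xi)|\,dx\le C_0M\xi^{D},\tag{2}$$

and $1<D<2$. These conditions describe an FC whose box and correlation dimensions both equal $D$. Below, $C$ and $c$ are positive constants that depend only on $C_0$ and the exponents, and never on $M$, $L$ or time.

According to the SH, the cluster at time $t$ is again an FC, with a larger lower cutoff $l(t)$. Its $\xi$-neighborhood then has area $\sim M(\xi/l)^{2-D}$ for $\xi\gg l$, so the cluster must contract [5,12]. To test this, let $\rho_\xi(t)$ be the indicator of $\Omega(t)$ convolved with $K_\xi=\xi^{-2}K(\cdot/\xi)$. Here $K\ge0$ is a fixed smooth radial kernel of unit integral, supported in $B(0,1/2)$.

Let $n(t)$ be the number of curves of $\Gamma(t)$ with diameter at most $L$. It counts fragments and holes. Suppose that

$$A(t)\le \frac{C_0M}{(1+t)^{\alpha}},\qquad n(t)\le \frac{C_0M}{(1+t)^{\lambda}}\qquad(0\le t\le T),\tag{3}$$

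where $0\le\alpha\le1/3$, $T\ge1$, and $\Gamma(T)$ is smooth. Put

$$\nu=\frac{3(7-5\alpha)}{16(D+1)},\qquad \alpha_*=\frac{21(D-1)}{31D+1}.\tag{4}$$

**Theorem.** *Assume (1)–(3) and $\lambda>1-\alpha$. Then for $T^\nu\le\xi\le L/20$,*

$$\frac1M\int|\rho_\xi(T)-\rho_\xi(0)|\le C\Big(\frac{T^\nu}{\xi}\Big)^{4(D+1)/9}+C\xi^{-D(\lambda+\alpha-1)/(2\lambda)},\tag{5}$$

*and for $C\le T\le cL^{1/\nu}$,*

$$A(T)\ge cMT^{-(D-1)\nu}.\tag{6}$$

*Consequently, for any $\lambda$, if (2) and (3) hold with one constant $C_0$ for arbitrarily large $L$ and $T$, then*

$$\alpha\le\max\{\alpha_*,\,1-\lambda\}.\tag{7}$$

Note that $\alpha_*<1/3$ for every $D<2$. If the number of curves stays bounded as $L\to\infty$, then on any fixed time interval every $\lambda$ is admissible, and $\alpha\le\alpha_*$.

The proof rests on the following *screening inequality*, valid for any smooth $\Gamma$ and any $\xi>0$. Let $\phi$ be supported in $N$ disks of radius $\xi$, with $|\nabla^j\phi|\le\xi^{-j}$ for $j=0,1,2$. Let at most $n$ curves of $\Gamma$ have diameter $\le20\xi$. Then

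$$|J[\phi]|\le C\Big[\Big(\frac N\xi\Big)^{4/9}Q^{5/12}M^{5/36}+\frac{M}{\xi^3}+\big(\min\{n,N\}\,Q\big)^{1/2}\Big].\tag{8}$$

The Cauchy–Schwarz inequality, which plays this role in Ref. [2], gives only $|J|\le C(NQ)^{1/2}$. The gain has a simple origin. A long curve cannot keep a large curvature of one sign, so it holds $\mu$ near zero except at tips and bends, and these receive only a small part of the harmonic measure.

We begin with the geometric half of this argument. (For related uses of a curvature given by an $H^1$ potential, see Ref. [13].) Define

$$a(y,r)=\frac1{\pi r^2}\int_{B(y,r)}\mu,\qquad e(y,r)^2=\int_{B(y,r)}|\nabla\mu|^2,\qquad m(y,r)=|\Omega\cap B(y,r)|.$$

*If $y\in\Gamma$ and the curve through $y$ leaves $B(y,r)$, then*

$$|a(y,r)|\le C\,[\,e(y,r)+m(y,r)/r^3\,].\tag{9}$$

To prove this, consider first an arc of $\Gamma$ of length $\ell$ inside any disk of radius $r$, with $a$ and $e$ taken in that disk. Cut the arc into at most $1+\int|\kappa|ds$ pieces, each turning by at most one radian. Each piece is a Lipschitz graph, so the trace and Poincaré inequalities give $\int|\mu-a|ds\le C_1re$ on it. Thus $I=\int|\kappa-a|ds$ over the whole arc satisfies $I\le C_1re(1+|a|\ell+I)$. If $C_1re\le1/2$, it follows that

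$$\int|\kappa-a|\,ds\le2C_1re\,(1+|a|\ell).\tag{10}$$

Now scale (9) to $r=1$. We may assume $a\ne0$ and $e\le\varepsilon|a|$, with $\varepsilon$ a small absolute constant. We must show that $m\ge c|a|$.

Suppose first that $|a|>40$, and put $r_1=20/|a|$. The function $a(\cdot,r_1)-a$ is a mollification of $\mu-a$, so its norm in $H^1(B(y,1/2))$ is at most $Ce$. Hence it is bounded by $Ce$ on some circle about $y$ with radius between $1/4$ and $1/2$. The curve crosses this circle at a point $x$, where $a'=a(x,r_1)=a\,[1+O(\varepsilon)]$. Also $r_1e(x,r_1)\le20\varepsilon$, so (10) applies in $B(x,r_1)$.

Take $1/|a'|$ as the unit of length for the moment, so that this disk has radius close to 20. Measure arclength $s$ from $x$. Let $z(s)$ be the center of the tangent circle of signed curvature $a'$; then $|z'|=|\kappa-a'|$. The curve leaves the disk, so there is a first $s_1$ with $|z(s_1)-z(0)|=1$. Up to $s_1$ the curve stays within distance 3 of $x$. By (10), the arcs of length $4\pi$ starting at $0$ and at $s_1$ are $O(\varepsilon)$-close in $C^1$ to twice-traversed unit circles centered at $z(0)$ and $z(s_1)$. These circles cross transversally, and so do the arcs. This is impossible for a simple curve.

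Therefore $|a|\le40$, in the units $r=1$. Fix a small $\delta$, and choose $\varepsilon$ so small that (10) gives $\int|\kappa-a|ds\le\delta^2|a|$ on arcs of length $\le1$. On arcs of length $\le10\delta$ the tangent then turns by $O(\delta|a|)$. Here and in the next paragraph the implied constants do not depend on $\delta$. Put $y$ at the origin, with a horizontal tangent and $\Omega$ above. The curve contains a graph $g_0(x_1)$ over $|x_1|\le3\delta$, of slope $O(\delta|a|)$. On any graph in $\Gamma$ with such a slope, the sine of the slope angle has $x_1$-derivative $\pm\kappa$, with the plus sign if $\Omega$ is above. Integrating twice over $|x_1|\le\delta$ gives

$$g(x_1)=\text{affine function}\pm ax_1^2/2+O(\delta^3|a|).\tag{11}$$

Consider the strip $S=\{|x_1|<\delta,\ 0<x_2-g_0(x_1)<\delta^2|a|\}$. If it misses $\Gamma$, it lies in $\Omega$ and $m\ge2\delta^3|a|$. Otherwise, the tangent at every point of $\Gamma\cap S$ has slope $O(\delta|a|)$, because a steeper arc would cross $g_0$ within a distance $\delta$. Thus $\Gamma\cap S$ lies on finitely many disjoint graphs over $|x_1|\le\delta$. Let $g_1$ be the lowest, and put $w=g_1-g_0$, so that $0<w\le C\delta^2|a|$. The part of $S$ below $g_1$ belongs to $\Omega$. The two graphs therefore have opposite signs in (11), and

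$$w=\text{affine function}-ax_1^2+O(\delta^3|a|).$$

The distance in $L^1(-\delta,\delta)$ from $x_1^2$ to the affine functions is a positive multiple of $\delta^3$. For small $\delta$ we obtain $m\ge\int\min\{w,\delta^2|a|\}\ge c\int w\ge c\delta^3|a|$. This proves (9).

A pointwise bound on the curvature follows. If the curve through $y$ leaves $B(y,1)$, then

$$|\kappa(y)|\le Cm(y,1)+C\sum_{r=1,\frac12,\frac14,\dots}\min\{e(y,r),\,m(y,r)/r^3\}.\tag{12}$$

Indeed, $e\le m/r^3$ for all small $r$, by smoothness. Let $r_0\le1$ be the largest dyadic radius such that this holds for all dyadic $r\le r_0$. The Poincaré inequality gives $|a(y,r)-a(y,r/2)|\le Ce(y,r)$. Summing these differences and using (9), we get

$$|\kappa(y)|\le Cm(y,r_0)/r_0^3+C\sum_{r\le r_0}e(y,r).$$

If $r_0=1$, this is (12). If not, the minimum at $2r_0$ is its second argument, which is at least $m(y,r_0)/(8r_0^3)$. So (12) holds in this case too.

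We turn to harmonic measure. The one non-classical input is the main theorem of Ref. [9] (see also Ref. [10]). *There are $0<\epsilon_0<1/4$ and $C$ such that every univalent $f$ in the unit disk with $f(0)=0$, $f'(0)=1$ satisfies*

$$\int_0^{2\pi}|f'(se^{i\theta})|^{-1}d\theta\le C(1-s)^{-1/4+\epsilon_0},\qquad 1/2\le s<1.\tag{13}$$

Put $q=9/4$, $q'=q-\epsilon_0/4$ and $\tau=1+\epsilon_0/4$. The distortion theorem [14] gives $|f'(\zeta)|\ge(1-|\zeta|)/8$. Together with (13) it implies, for any univalent $f$, the area estimate

$$\int_{|\zeta|<1}(1-|\zeta|^2)^{q'-2-\tau}|f'(\zeta)|^{-\tau}\le C|f'(0)|^{-\tau},\tag{14}$$

since the radial integrand is $O[(1-s)^{-1+\epsilon_0/4}]$.

Integral means are known to control the packing of harmonic measure [15]. We need a uniform version with a distributed source. *Let $G$ be an open subset of a disk of radius 5 whose components are simply connected. Let $-\Delta u=1$ in $G$ and $u=0$ elsewhere. If the points $y_i\in\partial G$ are at mutual distances $\ge r$, then*

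$$\sum_i\Big(\sup_{B(y_i,2r)}u\Big)^q\le Cr^\tau.\tag{15}$$

For the proof, let $d$ be the distance to $\partial G$. Given $x\in G$, let $f$ map the unit disk conformally onto the component of $x$, with $f(0)=x$. Set $k(x,f(\zeta))=1-|\zeta|^2$, and $k=0$ for points in different components. The function $k$ is symmetric. By the Schwarz lemma, $k(x,\cdot)$ varies by a bounded factor on each disk $B(z,d(z)/2)$. Hence, for all $z\in G$,

$$k(x,z)^{q'}d(z)^{2q}\le CW(x),\qquad W(x)=\int_Gk(x,z')^{q'}d(z')^{2q-2}dz'.$$

By Koebe's theorem, $d(f(\zeta))$ and $(1-|\zeta|^2)|f'(\zeta)|$ agree within a factor of 4. The last inequality therefore bounds $|f'|$, and integration along radii gives

$$R(s):=\max_{|\zeta|=s}|f(\zeta)-x|\le CW(x)^{1/(2q)}\,s\,(1-s)^{-q'/(2q)}.$$

Let $P(s)$ be the mean of $|f-x|^2$ over $|\zeta|=s$. Since $u+|\cdot-x|^2/4$ is harmonic in $G$, we have $u(x)=P(1^-)/4$. As in Prawitz's inequality [14], the power series of $f$ shows that $sP'(s)$ is $2/\pi$ times the area of $f(B(0,s))$, and so is at most $2R(s)^2$. Because $q'<q$, integration in $s$ gives $u(x)^q\le CW(x)$.

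Next, use the conformal map centered at $z$ to change variables. Koebe's theorem and (14) give $\int_G k(x,z)^{q'}d(x)^{-2-\tau}dx\le Cd(z)^{-\tau}$. Since $\tau\le2q-2$,

$$\int_GWd^{-2-\tau}\le C\int_Gd^{2q-2-\tau}\le C.$$

For $x\in G\cap B(y_i,2r)$ we have $d(x)\le2r$, and $W$ varies by a bounded factor on $B(x,d(x)/2)$. Therefore

$$u(x)^q\le Cr^\tau\int_{G\cap B(y_i,3r)}Wd^{-2-\tau}.$$

The disks $B(y_i,3r)$ have bounded overlap, and summation proves (15).

We can now derive (8). By scaling, take $\xi=1$. Let $\Gamma'$ be the union of the curves of diameter $>20$, and let $\Gamma''=\Gamma\setminus\Gamma'$. Write $\phi=h+v$, where $h$ is bounded, harmonic off $\Gamma'$ and equal to $\phi$ on $\Gamma'$ (take $h=0$ if $\Gamma'$ is empty). Then $|v|\le2$ and $\int|\nabla v|^2\le\int|\nabla\phi|^2\le CN$. All gradients are $O(|x|^{-2})$ at infinity, so no boundary terms arise there.

The part $J[v]$ is due to the short curves. Put $\eta=\max\{0,1-\mathrm{dist}(\cdot,\Gamma'')\}$. Its support has area $\le Cn$. The function $(1-\eta)v$ vanishes on all of $\Gamma$, and $\mu$ is harmonic off $\Gamma$, so $J[v]=J[\eta v]$. Integration by parts gives

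$$\int|\nabla(\eta v)|^2=\int v^2|\nabla\eta|^2-\int\eta^2v\,\Delta\phi\le Cn.$$

Applying Cauchy–Schwarz to either $v$ or $\eta v$, we bound $|J[v]|$ by the last term of (8).

For the other part, let $\partial_\pm$ be the normal derivatives pointing away from $\Gamma'$ on its two sides. Since $\partial_+\phi+\partial_-\phi=0$, Green's formula gives

$$|J[h]|\le\int_{\Gamma'}|\kappa|\,d\omega,\qquad d\omega=(|\partial_+v|+|\partial_-v|)\,ds.\tag{16}$$

Choose a maximal 1-separated set $\{x_j\}\subset\Gamma'$, and let $H_j$ be the supremum of $|v|+|\Delta\phi|$ over $B(x_j,5)$. In the whole plane $\Delta|v|\ge-|\Delta\phi|$ as distributions. Also, $v$ vanishes somewhere on every circle of radius $<6$ about $x_j$. The submean inequality, followed by the Poincaré inequality on these circles, yields

$$H_j^2\le C\int_{B(x_j,6)}|\nabla v|^2+C\sup_{B(x_j,6)}|\Delta\phi|^2.$$

Thus $\sum H_j^2\le CN$. Since $H_j\le C$ and $q\ge2$, also $\sum H_j^q\le CN$.

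The components of $G_j=B(x_j,5)\setminus\Gamma'$ are simply connected, because every curve of $\Gamma'$ leaves this disk. Let $u_j$ be the function $u$ for $G_j$. Take a smooth $\beta\ge0$ that vanishes on $B(x_j,4)$, equals 1 on $\partial B(x_j,5)$, and has $|\Delta\beta|\le C$. The maximum principle gives $|v|\le H_j(\beta+Cu_j)$ in $G_j$. Hence $|\partial_\pm v|\le CH_j\partial_\pm u_j$ on $\Gamma'\cap B(x_j,4)$.

Let $y\in\Gamma'\cap B(x_j,1)$ and $r\le1$. Take a standard cutoff $\psi$, equal to 1 on $B(y,r)$ and supported in $B(y,2r)$. From $\int_{\Gamma'}\psi(\partial_+u_j+\partial_-u_j)ds=\int(u_j\Delta\psi+\psi)$ we obtain

$$\omega(B(y,r))\le CH_j\Big(\sup_{B(y,2r)}u_j+r^2\Big).$$

In particular $\omega(B(x_j,1))\le C$. Now let $\{y_i\}$ be a maximal $r$-separated subset of $\Gamma'$. Each $B(x_j,1)$ contains at most $Cr^{-2}$ of these points. Applying (15) in each $G_j$, we find

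$$\sum_i\omega(B(y_i,r))^q\le C\sum_jH_j^q\,(r^\tau+r^{2q-2})\le CNr^\tau.\tag{17}$$

It remains to insert (12) into (16). The first term of (12) contributes at most $C\sum_jm(x_j,2)\le CM$. For the others, $m\le\pi r^2$ implies

$$\min\{e,m/r^3\}\le e^{5/6}(m/r^3)^{1/6}\le Ce^{5/6}m^{5/36}r^{-4/9}.\tag{18}$$

On $B(y_i,r)$ we bound $e$ and $m$ by $e(y_i,2r)$ and $m(y_i,2r)$. Bounded overlap gives $\sum_i e(y_i,2r)^2\le CQ$ and $\sum_i m(y_i,2r)\le CM$. By (17) and Hölder's inequality, with $\frac49+\frac5{12}+\frac5{36}=1$, the scale $r$ contributes at most

$$CN^{4/9}Q^{5/12}M^{5/36}\,r^{4(\tau-1)/9}.$$

Since $\tau>1$, the sum over dyadic $r$ converges. This completes the proof of (8).

We now prove the theorem. The exponent $\nu$ is linear in $\alpha$, and checking $\alpha=0$ and $\alpha=1/3$ shows that

$$1/3\le\nu<(1-\alpha)/D.\tag{19}$$

Let $\phi$ be the convolution of $K_\xi$ with the indicator of $\{\rho_\xi(0)>\rho_\xi(T)\}$. Mass conservation and (1) give

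$$\int|\rho_\xi(T)-\rho_\xi(0)|=2\int_0^TJ[\phi]\,dt.$$

This $\phi$ is supported within distance $\xi$ of $\Omega(0)$. So (8) applies to a fixed multiple of it, with $N\le CM\xi^{-D}$.

Split the time integral into $[0,1]$ and dyadic intervals $[s,2s]$, truncated at $T$. By (1), (3) and Hölder's inequality, $\int_s^{2s}Q^pdt\le CM^ps^{1-p(1+\alpha)}$ for $0<p<1$. The interval $[0,1]$ obeys the same bound with $s=1$. The first term of (8) therefore contributes at most

$$CM\,\xi^{-4(D+1)/9}\,T^{(7-5\alpha)/12}=CM(T^\nu/\xi)^{4(D+1)/9}.$$

The second contributes $CMT/\xi^3\le CM(T^\nu/\xi)^3$, which is smaller. The third contributes at most

$$CM\sum_s\min\{s^{-\lambda},\xi^{-D}\}^{1/2}s^{(1-\alpha)/2}.$$

These terms grow geometrically up to $s\sim\xi^{D/\lambda}$ and then decay geometrically, because $\lambda>1-\alpha$. Their sum gives the last term of (5), which is thus proved.

To obtain (6), put $\xi=\Lambda T^\nu$, with a constant $\Lambda$ so large that the right side of (5) is at most $1/2$. Let $E$ be the $\xi$-neighborhood of $\Omega(T)$. Since $\rho_\xi(T)=0$ outside $E$, we have $\int_E\rho_\xi(0)\ge M/2$. The second condition in (2) gives $\int\rho_\xi(0)^2\le CM\xi^{D-2}$. By Cauchy–Schwarz,

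$$|E|\ge c_1M\xi^{2-D},\tag{20}$$

with $c_1$ independent of $\Lambda$. This excludes the contraction required by the SH once $l(T)\gg1$.

On the other hand, a curve of length $\ell$ has a $\xi$-neighborhood of area at most $C(\xi\ell+\xi^2)$. Therefore

$$|E|\le M+C\xi A(T)+C\xi^2n(T).$$

For large $\Lambda$ the first term is below a quarter of the right side of (20). So is the last term for large $T$, because $\lambda>1-\alpha>D\nu$. What remains is $A(T)\ge cM\xi^{1-D}$, which is (6).

Finally,

$$\alpha-(D-1)\nu=\frac{31D+1}{16(D+1)}\,(\alpha-\alpha_*).$$

If $\alpha>\alpha_*$ and $\lambda>1-\alpha$, then (3) and (6) contradict each other at a time independent of $L$, once $L$ is large. This proves (7).

A slightly weaker theorem holds without the recent result (13). Take $p$ slightly above $5/11$ and $q=1/p$, and choose $3(q-2)<\tau<(q-1)/2$ and $1+2\tau<q'<q$. Then (14) follows from the distortion theorem alone. Replace (18) by $\min\{e,m/r^3\}\le e^{2p}(m/r^3)^{1-2p}$. The same steps turn the first term of (8) into $(NQ)^pM^{1-2p}\xi^{6p-3}$. As $p\downarrow5/11$, the exponent $\nu$ tends to $(6-5\alpha)/(5D+3)$, which satisfies both inequalities in (19) strictly. Thus (7) holds with $3(D-1)/(5D-1)$ in place of $\alpha_*$.

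Let us compare with the data, assuming that DLA obeys (2) with $D=1.71$. Then $\alpha_*\simeq0.276$, and the weaker version gives $0.282$. The plain Cauchy–Schwarz bound, used in the same argument, would give $(D-1)/(2D-1)\simeq0.293$. The measured values $0.19$–$0.24$ [4–8], and the value $0.26$ from a corrected fit [16], all lie below $\alpha_*$. Within the sharp-interface model, the crossover to $1/3$ proposed in Ref. [8] requires $\lambda\le2/3$. That is, at the level of exponents it needs as many fragments as in fully developed Ostwald ripening. Also, the apparent independence of $D$ seen in Ref. [6] cannot be general for unbroken clusters, since $\alpha_*<0.21$ for $D<1.46$.

A heuristic estimate suggests that $\alpha_*$ is nearly optimal. In the one-sided Hele-Shaw model, a stripe of width $w$ retracts by a distance $t^{3/5}w^{-4/5}$ [17]. Equating this distance to $\xi$, with $w\sim\xi^{D-1}$ from mass conservation, gives $\alpha=3(D-1)/(4D+1)\simeq0.272$. We have not proved this value or any lower bound on $\alpha$, nor determined when fragmentation sets in. The theorem also does not cover the one-sided model, or the CH equation at finite interface width.

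In summary, a long interface screens diffusive transport in the quantitative sense of Eq. (8). This freezes the mass distribution of an FC above the length $t^\nu$ and rules out dynamic scale invariance. Unless the cluster fragments massively, it also keeps the perimeter exponent at or below $21(D-1)/(31D+1)$, strictly less than the LS value.

**References**

[1] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961); A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[3] S. Conti, B. Niethammer, and F. Otto, SIAM J. Math. Anal. **37**, 1732 (2006).

[4] T. Irisawa, M. Uwaha, and Y. Saito, Europhys. Lett. **30**, 139 (1995).

[5] M. Conti, B. Meerson, and P. V. Sasorov, Phys. Rev. Lett. **80**, 4693 (1998).

[6] A. Lipshtat, B. Meerson, and P. V. Sasorov, Phys. Rev. E **65**, 050501(R) (2002).

[7] E. Sharon, M. G. Moore, W. D. McCormick, and H. L. Swinney, Phys. Rev. Lett. **91**, 205504 (2003).

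[8] M. Conti, A. Lipshtat, and B. Meerson, Phys. Rev. E **69**, 031406 (2004).

[9] OpenAI, *A strict inverse-first-power bound for univalent functions*, preprint (24 September 2026), github.com/openai/math.

[10] I. Binder, O. Ivrii, I. Prause, and S. Smirnov, arXiv:2610.23853.

[11] R. L. Pego, Proc. R. Soc. London A **422**, 261 (1989).

[12] R. Sempéré *et al.*, Phys. Rev. Lett. **71**, 3307 (1993).

[13] R. Schätzle, J. Differential Geom. **58**, 371 (2001); V. Julin, M. Morini, M. Ponsiglione, and E. Spadaro, arXiv:2112.13936.

[14] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, Berlin, 1992); P. L. Duren, *Univalent Functions* (Springer, New York, 1983).

[15] L. Carleson and N. G. Makarov, Ark. Mat. **32**, 33 (1994).

[16] *Breakdown of Dynamical Scale Invariance in the Coarsening of Fractal Clusters*, arXiv:cond-mat/9912426.

[17] A. Vilenkin, B. Meerson, and P. V. Sasorov, Phys. Rev. Lett. **96**, 044504 (2006); arXiv:physics/0512242.
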